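\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bd}[1]{\mathbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{On Forcing Graphons, Kernels, and Their Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graphon is finitely forcible if finitely many subgraph densities
distinguish it from all of its competitors. The competitors may be taken
to be graphons or, more generally, bounded symmetric kernels. Lov\'asz
and Szegedy asked whether these two notions agree, and whether finite
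forcibility is preserved by tensor products. We show that both answers
are negative. There is a graphon that is finitely forcible among
graphons but not among kernels with values in $[0,1+\varepsilon]$, for
any $\varepsilon>0$. There is also a graphon that is finitely forcible
in both senses and whose tensor square is finitely forcible in neither.
\end{abstract}

\maketitle

\section{Introduction}

An Erd\H{o}s--R\'enyi random graph can be recognized from four of its
vertices. Suppose that vertices receive independent random labels, and
that vertices labeled $x$ and $y$ are then joined with probability
$W(x,y)$. Beer, Fill, Janson, and Scheinerman \cite[Theorem~4.2]{BFJS}
show that if the resulting four-vertex graph is distributed as
$\bd G(4,p)$, then $W=p$ almost everywhere. Their reason is that the
density of four-cycles is a sum of fourth powers of eigenvalues. Thus
an equation between two numbers can impose an equation between two
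functions. The same phenomenon underlies the quasirandom graphs of
Chung, Graham, and Wilson~\cite{CGW}.

A function $W$, or \emph{graphon}, that can be recognized from the
distribution of its random graph on some fixed number of vertices is
called \emph{finitely forcible}. These graphons are the unique solutions
of extremal problems about subgraph densities. Lov\'asz and
S\'os~\cite{LSos} proved that step functions are finitely forcible,
Lov\'asz and Szegedy~\cite{LS} found the first other examples, and
Cooper, Kr\'al', and Martins~\cite{CKM} showed that every graphon occurs
inside a finitely forcible one.

Subgraph densities also make sense for \emph{kernels}, whose values need
not be probabilities, and so one may ask that $W$ be recognizable in
this larger class. Step functions are (see~\cite{GKP}), and so are the
real-analytic graphons recently constructed by Zhang~\cite{Zhang}.
Is every finitely forcible graphon also finitely forcible among kernels?
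Lov\'asz and Szegedy raise this question in the introduction
to~\cite{LS}. Among the problems that close their paper, they also ask
whether the tensor product of two finitely forcible graphons is finitely
forcible. To our knowledge both questions have remained open.

We answer both in the negative. After the definitions in
Section~\ref{sect:def}, we construct in Section~\ref{sect:family} a
finitely forcible graphon for each infinite binary string. In
Section~\ref{sect:kernels} we choose the string so that the graphon is
not finitely forcible among kernels. This graphon also ceases to be
finitely forcible when each edge is erased with any fixed probability
strictly between $0$ and $1$. Section~\ref{sect:products} gives a
different construction, which settles the question on products whichever
notion of forcibility is intended. Two further questions are posed in
Section~\ref{sect:open}.

In both constructions the forcing is done by the four-cycle argument
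of~\cite{BFJS}. We apply it not to $W$ itself but to the difference
between the two sides of an identity that $W$ satisfies. This argument
makes no use of the range of $W$. Our first example combines such
identities with the inequality $W\le1$ in order to compute an infimum,
and we show that without the inequality no finite list of densities can
do the same job.

\section{Kernels and Forcing}
\label{sect:def}

All graphs are finite and simple. We write $\NN=\{0,1,2,\dots\}$, and
$\bd 1(\cdot)$ denotes an indicator. Probability spaces are standard, so
any of them could be replaced by $[0,1]$, with atoms becoming intervals.

\subsection{Two notions of forcibility}

\begin{dfn}[Kernel, graphon, density]
A \emph{kernel} on a probability space $(\XX,\mu)$ is a bounded
symmetric measurable function $W:\XX\times\XX\to\RR$. It is a
\emph{graphon} if its values lie in $[0,1]$, and it is \emph{binary} if
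they lie in $\{0,1\}$. The \emph{density} in $W$ of a graph $F$ with
vertices $1,\dots,v$ is
$$
t(F,W):=\int\prod_{ij\in E(F)}W(x_i,x_j)\,\mu(dx_1)\cdots\mu(dx_v).
$$
We write $V\equiv_n W$ if $t(F,V)=t(F,W)$ for all $F$ with at most $n$
vertices. If this holds for every $n$, then $V$ and $W$ are
\emph{weakly isomorphic}.
\end{dfn}

In the language of~\cite{BFJS}, graphons generate vertex-edge random
graphs and binary graphons generate vertex random graphs. By
inclusion--exclusion, two graphons satisfy $V\equiv_nW$ exactly when
their random graphs on $n$ vertices have the same distribution.

We use one fact about weak isomorphism, due to Borgs, Chayes, and
Lov\'asz~\cite{BCL}; see also \cite[Theorem~2.1]{LS}. Weakly isomorphic
kernels become equal almost everywhere after being pulled back along
suitable measure-preserving maps. In particular, their values have the
same distribution.

\begin{dfn}[Finite forcibility]
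Let $\mathcal A$ be a class of kernels. A kernel $W\in\mathcal A$ is
\emph{finitely forcible among} the members of $\mathcal A$ if, for some
$n$, every $V\in\mathcal A$ with $V\equiv_nW$ is weakly isomorphic to
$W$.
\end{dfn}

A graphon that is finitely forcible among kernels is of course finitely
forcible among graphons.

\begin{dfn}[Tensor product]
The \emph{tensor product} of kernels $U$ and $W$ is the kernel on the
product of their probability spaces given by
$$
(U\otimes W)\bigl((x,x'),(y,y')\bigr):=U(x,y)\,W(x',y').
$$
\end{dfn}

\begin{example}[Erasing edges]
\label{ex:erase}
The random graph of a tensor product of graphons is the intersection of
independent random graphs of the two factors. If one factor is a
constant $p$, the product is $pW$, and each edge is retained
independently with probability $p$. Here
$t(F,pW)=p^{|E(F)|}\,t(F,W)$.
\end{example}

\subsection{Identities and four-cycles}

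\begin{dfn}[Expression]
Let $F$ be a graph with distinct distinguished vertices
$x_1,\dots,x_k,y_1,\dots,y_l$, its \emph{roots}, such that no edge joins
two $x$'s or two $y$'s. (We allow $l=0$.) Integrating only over the
non-roots in the definition of $t(F,W)$ produces a function of
$(\bd x,\bd y)\in\XX^k\times\XX^l$. An \emph{expression} $D$ is a formal
real linear combination of such graphs, all with the same roots, and
$D_W(\bd x,\bd y)$ is the corresponding combination of functions.
\end{dfn}

Integrating out a root of an expression gives an expression. So does
multiplying two expressions whose roots are divided compatibly into
$x$'s and $y$'s, provided that no edge between two roots is used by both
factors. In particular, expressions in one variable form an algebra.

\begin{example}[Degree and codegree]
The functions
$$
d(x):=\int W(x,u)\,\mu(du),\qquad
\kappa(x,y):=\int W(x,u)W(u,y)\,\mu(du)
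$$
are given by expressions. So is $[1-W(x,y)]\,\kappa(x,y)^2\,d(y)$.
The rules do not allow us to form $W(x,y)^2$.
\end{example}

The next lemma is our form of the argument of~\cite{BFJS}. A statement
that allows arbitrary edges among the roots is proved in another way in
\cite[Section~3.1]{LS}.

\begin{lemma}
\label{lem:cycle}
Let $D$ be an expression whose graphs have at most $v$ vertices, and let
$V$ and $W$ be kernels with $V\equiv_{4v}W$. Then $D_V$ and $D_W$ have
the same integral. Moreover, if $D_W=0$ almost everywhere, then $D_V=0$
almost everywhere.
\end{lemma}

\begin{proof}
The integral of $D_V$ is a linear combination of densities of graphs
with at most $v$ vertices, which gives the first assertion. For the
second, let $T:L^2(\XX^l)\to L^2(\XX^k)$ be the Hilbert--Schmidt
operator with kernel $D_V$, and let $s_1,s_2,\dots$ be its singular
values. Then
\begin{equation}
\label{fourth}
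\int D_V(\bd x,\bd y)D_V(\bd x',\bd y)D_V(\bd x',\bd y')D_V(\bd x,\bd y')
=\operatorname{Tr}\,(TT^*)^2=\sum_i s_i^4,
\end{equation}
where the integral is over all four groups of variables. On expanding
the left side we obtain densities of graphs made by gluing four rooted
graphs in a cycle. No parallel edges arise, because the gluing is along
independent sets. These graphs have at most $4v$ vertices, so
\eqref{fourth} has the same value for $V$ as for $W$. If $D_W=0$, that
value is $0$, and hence $T=0$.
\end{proof}

We summarize the lemma by saying that identities and integrals
\emph{transfer} from $W$ to $V$. Each forcing proof below transfers only
finitely many of them, and $n$ is understood to be large enough for all
of these.

\section{A family of finitely forcible graphons}
\label{sect:family}

In this section we attach a finitely forcible graphon to each string
$\omega\in\{0,1\}^\NN$. Two devices are borrowed: parts are identified
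by their degrees, as in Glebov, Kr\'al', and Volec~\cite{GKV}, and an
infinite string is stored in a single density, as in~\cite{CKM}.

Fix an irrational $\beta\in(0,1)$, and for $i\in\NN$ put
$$
h_i:=3^{-i},\qquad m_i:=\tfrac23\,3^{-i},\qquad w_i:=i\beta\bmod1 .
$$
Thus $\sum_im_i=1$, and every tail of the sequence $(w_i)$ is dense in
$[0,1]$.

Let $\XX$ consist of seven \emph{parts}: two sequences
$A=\{a_0,a_1,\dots\}$ and $B=\{b_0,b_1,\dots\}$, four single points
$\mathsf g,\mathsf h,\mathsf w,\mathsf z$ called \emph{markers}, and one
more point $\mathsf o$. Give mass $m_i/100$ to each of $a_i$ and $b_i$,
mass $1/100$ to each marker, and the remaining mass $94/100$ to
$\mathsf o$. Let $Q:=[-1,2]^\NN$.

\begin{dfn}[The kernels $W_{\omega,c}$]
\label{def:W}
For $\omega\in\{0,1\}^\NN$ and $c\in Q$, the kernel $W=W_{\omega,c}$ on
$\XX$ is given by symmetry and the following rules.
\begin{itemize}
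\item[(a)] $W(a_i,a_j)=W(b_i,b_j)=\bd1(|i-j|=1)$.
\item[(b)] If $x$ is $a_i$ or $b_i$, then
$$
W(x,\mathsf g)=\bd1(i=0),\quad W(x,\mathsf h)=h_i,\quad
W(x,\mathsf w)=w_i,\quad W(x,\mathsf z)=\omega_i.
$$
\item[(c)] $W(a_i,b_j)=1+\frac12\bigl[c_j-(h_j-\omega_iw_i)^2\bigr]$.
\item[(d)] $W(x,y)=0$ if $x$ and $y$ are markers, and
$W(\mathsf o,\mathsf o)=1$.
\item[(e)] For $x\ne\mathsf o$, the value $W(x,\mathsf o)$ is chosen so
that $d(x)$ equals $0.2,0.3,\dots,0.7$ on
$A,B,\mathsf g,\mathsf h,\mathsf w,\mathsf z$, respectively.
\end{itemize}
\end{dfn}

The values in (a)--(d) lie in $[0,2]$, so they contribute between $0$
and $0.12$ to the degree of a point $x\ne\mathsf o$. The values in (e)
therefore lie in $(0,1)$. Since $d(\mathsf o)\ge0.94$, the seven parts
have distinct degrees. Only the values in (c) can exceed $1$, and
$W_{\omega,c}$ is a graphon exactly when $c_j\le c^\omega_j$ for all
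$j$, where
\begin{equation}
\label{inf}
c^\omega_j:=\inf_{i\in\NN}\,(h_j-\omega_iw_i)^2\in[0,1].
\end{equation}
We write $W_\omega$ for the graphon $W_{\omega,c^\omega}$.

\begin{thm}
\label{thm:family}
For every $\omega$, the graphon $W_\omega$ is finitely forcible among
graphons.
\end{thm}

\begin{proof}
Let $V$ be a graphon with $V\equiv_nW_\omega$. Statements about $V$ are
meant almost everywhere.

\emph{The parts.} A polynomial in $d$ that vanishes at the seven degrees
of $W_\omega$ gives an identity, so $V$ has no other degrees. Name the
level sets of $d$ in $V$ after the corresponding parts. By Lagrange
interpolation the indicator of each part is a polynomial in $d$. Hence
the parts have the correct measures, and we may restrict identities and
integrals to prescribed parts.

If $P$ is one of the five one-point parts, the identity
$V(x,y)=V(x,y')$ for $y,y'\in P$ transfers. So do the values in (d).
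Let $g(x),h(x),w(x),z(x)$ be the averages of $V(x,\cdot)$ over the four
marker parts. These are expressions, they take values in $[0,1]$, and
they describe $V$ between the markers and $A\cup B$.

\emph{The paths.} Let $P$ be $A$ or $B$, and let $\nu$ be the measure on
$P$ normalized to have total mass $1$. Put
$$
S(x,y):=V(x,y)\,[3h(x)-h(y)],\qquad x,y\in P.
$$
In $W_\omega$ this expression is nonzero exactly when $y$ is the
successor of $x$. The following relations hold there, and so they hold
for $V$:
\begin{gather}
g(x)[1-h(x)]=0,\qquad g(x)w(x)=0,\qquad \int_P g\,d\nu=\tfrac23,
\label{start}\\
S(x,y)\,[3h(y)-h(x)]=0,\qquad
\int_PS(x,y)\,\nu(dy)=\tfrac{16}{27}\,h(x)^2.
\label{next}
\end{gather}
Let $P_i:=\{x\in P:h(x)=h_i\}$. By~\eqref{start}, $\nu(P_0)\ge m_0$. If
$\nu(P_i)>0$, then \eqref{next} gives
$$
\int_{P_{i+1}}V(x,y)\,\nu(dy)=\tfrac29h_i=m_{i+1},\qquad x\in P_i,
$$
and so $\nu(P_{i+1})\ge m_{i+1}$. Since the $m_i$ sum to $1$, all these
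inequalities are equalities. It follows that the sets $P_i$ partition
$P$, that $g$ is the indicator of $P_0$, and that $V=1$ on
$P_i\times P_{i+1}$. By~\eqref{next}, $V=0$ on $P_i\times P_j$ when
$|i-j|\ne1$.

\emph{Addition modulo $1$.} We have $w=0$ on $P_0$ by~\eqref{start}, and
the identity
$$
S(x,y)\,[w(y)-w(x)-\beta]\,[w(y)-w(x)-\beta+1]=0
$$
transfers. Exactly one of the irrational numbers $w_i+\beta$ and
$w_i+\beta-1$ lies in $[0,1]$, namely $w_{i+1}$. By induction $w=w_i$ on
$P_i$.

\emph{The string.} The identities
$$
z(x)[1-z(x)]=0,\qquad S(x,y)\,S(x',y)\,[z(x)-z(x')]=0
$$
show that $z$ has a constant value $\omega'_i\in\{0,1\}$ on $P_i$.
Transferring $\int_Pz\,d\nu$ gives
$\sum_i\omega'_im_i=\sum_i\omega_im_i$. Each $m_i$ exceeds the sum of
all later ones, so $\omega'=\omega$.

\emph{The infimum.} We have now found partitions $A=\bigcup A_i$ and
$B=\bigcup B_j$ that obey (a) and (b). For $x\in A$ and $y\in B$
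consider the expression
$$
G(x,y):=2[V(x,y)-1]+[h(y)-z(x)w(x)]^2.
$$
The identity $G(x,y)=G(x',y)$ transfers, so $G(x,y)=c(y)$ for some
function $c$ on $B$. Since $V\le1$ and every $A_i$ has positive measure,
$c\le c^\omega_j$ on $B_j$. But the integral of $G$ also transfers, so
the average of $c$ over $B$ is $\sum_jm_jc^\omega_j$. Hence
$c=c^\omega_j$ on $B_j$, which is rule (c).

The remaining values of $V$ are determined by the degrees, as in (e).
Thus $V$ is the pullback of $W_\omega$ along a measure-preserving map,
and the two are weakly isomorphic.
\end{proof}

\section{Not all finitely forcible graphons are finitely forcible kernels}
\label{sect:kernels}

The last step of the proof of Theorem~\ref{thm:family} relies on the
inequality $V\le1$. One might hope to avoid this by prescribing more
densities. For a suitable string that is impossible.

\begin{thm}
\label{thm:not-the-same}
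There is a graphon that is finitely forcible among graphons but not
among kernels.
\end{thm}

In view of Theorem~\ref{thm:family}, it is enough to prove the following
sharper statement.

\begin{thm}
\label{thm:sharp}
There is a string $\omega$ with the following property. For every $n$
and every $\varepsilon>0$, some kernel $V$ with values in
$[0,1+\varepsilon]$ satisfies $V\equiv_nW_\omega$ and is not weakly
isomorphic to any graphon.
\end{thm}

We shall find $V$ among the kernels $W_{\omega,c}$, by moving $c$ along
a curve on which the given densities are constant. Such a curve exists
when the Jacobian of the densities has its largest possible rank at
$c^\omega$. Jacobians are used to disprove forcibility in~\cite{LS}, and
Grzesik, Kr\'al', and Lov\'asz~\cite{GKL} arrange for maximal rank by
choosing parameters in stages. Our difficulty is that $c^\omega$ is not
a free parameter: it is determined by $\omega$, on which the Jacobian
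also depends. The way out is that a late digit of $\omega$ concerns a
set of tiny measure and yet can alter the infimum~\eqref{inf}
substantially. We record this in a lemma.

Give $\{0,1\}^\NN$ and $Q$ their product topologies. Let
$\rho_j:=(h_j/4)^2$, and note that the intervals
\begin{equation}
\label{intervals}
\{u:(h_j-u)^2<\rho_j\}=\bigl(\tfrac34h_j,\tfrac54h_j\bigr),
\qquad j\in\NN,
\end{equation}
are pairwise disjoint.

\begin{dfn}[Cell]
Let $L,J\in\NN$, and let $\eta$ be a string such that $\eta_i=0$ for
$i\ge L$ and $c^\eta_j<\rho_j$ for $j<J$. The associated \emph{cell} is
$$
\CC=\CC(\eta,L,J):=\{\omega:\ \omega_i=\eta_i\text{ for }i<L,\ \
c^\omega_j=c^\eta_j\text{ for }j<J\}.
$$
We also put $Q_\CC:=\{c\in Q:c_j=c^\eta_j\text{ for }j<J\}$.
\end{dfn}

Recall that $w_0=0$, so that $0$ is always among the numbers
$\omega_iw_i$. Given the first condition in the definition of $\CC$, the
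second therefore says only that $\omega_i=0$ for each $i\ge L$ such that
$(h_j-w_i)^2<c^\eta_j$ for some $j<J$. Consequently a cell is nonempty
and compact, and its finitely supported members are dense in it. The
choice $L=J=0$ gives the set of all strings.

\begin{lemma}
\label{lem:cell}
Let $\CC=\CC(\eta,L,J)$ be a cell, and let $\Delta$ be a continuous real
function on $\CC\times Q_\CC$ that is not identically zero. Suppose that
$\Delta$ is a polynomial in any finite set of the variables $c_j$,
$j\ge J$, when its other arguments are fixed. Then there is a cell
$\CC'\subseteq\CC$ such that $\Delta(\omega,c^\omega)\ne0$ for all
$\omega\in\CC'$.
\end{lemma}

\begin{proof}
By continuity we can choose $(\zeta,c^*)\in\CC\times Q_\CC$, with both
sequences finitely supported, such that $\Delta(\zeta,c^*)\ne0$. The
numbers $\zeta_iw_i$ take finitely many values, each zero or irrational,
so $c^\zeta_j>0$ for every $j$. A nonzero polynomial cannot vanish on an
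open box. After changing the finitely many nonzero coordinates $c^*_j$
with $j\ge J$, we may therefore assume in addition that
$$
0\le c^*_j<\min\{c^\zeta_j,\rho_j\},\qquad j\ge J.
$$
Choose $\delta>0$ and an integer $K\ge\max\{J,L\}$, beyond the support
of $\zeta$, such that $\Delta$ does not vanish at any
$(\omega,c)\in\CC\times Q_\CC$ satisfying
\begin{equation}
\label{nbhd}
\omega_i=\zeta_i\quad(i<K),\qquad |c_j-c^*_j|<\delta\quad(j<K).
\end{equation}

The sequence $(w_i)_{i\ge K}$ comes arbitrarily close to
$h_j-\sqrt{c^*_j}$. So for each $j$ with $J\le j<K$ there is an index
$i(j)\ge K$ for which $\gamma_j:=(h_j-w_{i(j)})^2$ satisfies
$$
|\gamma_j-c^*_j|<\delta,\qquad \gamma_j<\min\{c^\zeta_j,\rho_j\}.
$$
Obtain $\eta'$ from $\zeta$ by changing the digits in these positions to
$1$. Because the intervals~\eqref{intervals} are disjoint,
$$
c^{\eta'}_j=c^\eta_j\quad(j<J),\qquad
c^{\eta'}_j=\gamma_j\quad(J\le j<K).
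$$
Take $L'\ge K$ beyond the support of $\eta'$. Then
$\CC':=\CC(\eta',L',K)$ is a cell contained in $\CC$, and
$(\omega,c^\omega)$ satisfies~\eqref{nbhd} for every $\omega\in\CC'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We begin with the regularity needed for Lemma~\ref{lem:cell}. The
kernels $W_{\omega,c}$ are bounded by $2$, and each of their values is
continuous in $(\omega,c)$; for the values in (e) this follows by
dominated convergence. They are affine in $c$, and
$\partial W_{\omega,c}/\partial c_j$ is a kernel that depends only on
$j$. By the product rule and dominated convergence, each derivative
\begin{equation}
\label{jac}
\frac{\partial}{\partial c_j}\,t(F,W_{\omega,c})
\end{equation}
is continuous in $(\omega,c)$. It is also a polynomial in any finite set
of coordinates of $c$.

We define cells $\CC_2\supseteq\CC_3\supseteq\cdots$, starting with the
set of all strings. Suppose that $\CC_n$ has been chosen, with third
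parameter $J_n$. Let $M_n(\omega,c)$ be the matrix with
entries~\eqref{jac}, whose rows are indexed by the finitely many graphs
$F$ with at most $n$ vertices and whose columns are indexed by
$j\ge J_n$. Let $r_n$ be the maximum rank of $M_n$ on
$\CC_n\times Q_{\CC_n}$. Choose an $r_n\times r_n$ minor $\Delta_n$ that
is not identically zero there (an empty minor is $1$).
Lemma~\ref{lem:cell} supplies a cell $\CC_{n+1}\subseteq\CC_n$ on which
$\Delta_n(\omega,c^\omega)\ne0$.

By compactness some string $\omega$ lies in all of these cells. Fix this
string, an integer $n\ge2$, and $\varepsilon>0$. Let $I$ consist of the
$r_n$ column indices of $\Delta_n$ and one further index that is at
least $J_n$. Consider the vector of densities $t(F,W_{\omega,c})$, for
$F$ with at most $n$ vertices, as a function of $(c_j)_{j\in I}$, with
the other coordinates held at their values in $c^\omega$. This is a
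polynomial map in $r_n+1$ variables. Near $c^\omega$ its rank is at
least $r_n$, since $\Delta_n\ne0$ there, and at most $r_n$, since
$(\omega,c)\in\CC_n\times Q_{\CC_n}$. By the constant rank theorem, its
level set through $c^\omega$ is locally a curve. Choose a point
$c\ne c^\omega$ of this curve with $|c_j-c^\omega_j|<\varepsilon$ for
all $j$, and put $V:=W_{\omega,c}$. Then $V\equiv_nW_\omega$ and
$0\le V\le1+\varepsilon$.

It remains to see that $V$ does exceed $1$. Let
$Y:=\XX\setminus\{\mathsf o\}$. The edge density of $V$ is
$$
\mu(\mathsf o)^2+2\int_Yd\,d\mu-\int_{Y\times Y}V\,d\mu^2
=\text{constant}-10^{-4}\sum_jm_jc_j,
$$
where the constant does not depend on $c$. Since $n\ge2$, it follows
that $\sum_jm_j(c_j-c^\omega_j)=0$, and so $c_j>c^\omega_j$ for some
$j$. By~\eqref{inf} we have $V(a_i,b_j)>1$ for some $i$. This pair has
positive measure, so the values of $V$ are not distributed as those of a
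graphon.
\end{proof}

Although kernels enter the statement of Theorem~\ref{thm:sharp}, it has
a consequence that concerns only random graphs.

\begin{cor}
\label{cor:erase}
There is a graphon $W$ such that, for $0<p\le1$, the graphon $pW$ is
finitely forcible among graphons if and only if $p=1$.
\end{cor}

\begin{proof}
Let $W=W_\omega$ be as in Theorem~\ref{thm:sharp}. Given $p<1$ and $n$,
apply that theorem with $p(1+\varepsilon)\le1$. Then $pV$ is a graphon.
By Example~\ref{ex:erase}, $pV\equiv_npW$, and the two are not weakly
isomorphic.
\end{proof}

\begin{remark}
The density of $F$ in $sW+s'$ is a linear combination of the densities
in $W$ of spanning subgraphs of $F$. Hence an invertible affine change
of values respects each relation $\equiv_n$. Theorem~\ref{thm:sharp}
thus shows that, for any nondegenerate compact intervals
$I\subsetneq I'$, some kernel is finitely forcible among $I$-valued
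kernels but not among $I'$-valued kernels.
\end{remark}

\section{Not all tensor products are finitely forcible}
\label{sect:products}

Constants are finitely forcible, so Corollary~\ref{cor:erase} already
shows that finite forcibility among graphons is not preserved by tensor
products. It says nothing about finite forcibility among kernels, which
is unaffected by a nonzero constant factor. The next theorem covers both
notions at once.

\begin{thm}
\label{thm:product}
There is a binary graphon $U$ that is finitely forcible among kernels,
such that $U\otimes U$ is not finitely forcible even among binary
graphons.
\end{thm}

Our graphon is a disjoint union of complete multipartite graphons, one
for each solution of a Pell equation. The use of numbers of parts as the
unknowns of a Diophantine equation comes from Hatami and
Norine~\cite{HN}.

Let $\lambda:=3+2\sqrt2$ and $\theta:=\lambda-1$, and define integers
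$q_k,r_k$ by $\lambda^k=q_k+r_k\sqrt2$. It is classical that the pairs
$(q_k,r_k)$, $k\ge0$, are all the solutions in nonnegative integers of
\begin{equation}
\label{pell}
q^2-2r^2=1.
\end{equation}

\begin{dfn}[Pell graphon]
Partition $[0,1]$ into sets $X_1,X_2,\dots$ of measures
$\ell_k:=\theta\lambda^{-k}$. Put
$\sigma_k:=\theta\lambda^{-2k}=\ell_k^2/\theta$, and divide $X_k$ into
$q_k$ parts of measure $\sigma_k$ and $r_k$ parts of measure
$\sqrt2\,\sigma_k$. The \emph{Pell graphon} $U$ has $U(x,y)=1$ if $x$
and $y$ lie in different parts of the same $X_k$, and $U(x,y)=0$
otherwise.
\end{dfn}

Theorem~\ref{thm:product} follows from the next two lemmas.

\begin{lemma}
\label{lem:pell}
The Pell graphon is finitely forcible among kernels.
\end{lemma}

\begin{proof}
Let $V$ be a kernel on $(\XX,\mu)$ with $V\equiv_nU$.

\emph{The values.} Write $V_{ij}:=V(x_i,y_j)$. We claim that
\begin{equation}
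\label{pattern}
V_{11}V_{21}V_{31}\,V_{32}\,(1-V_{12})(1-V_{22})\,V_{13}(1-V_{23})=0
\end{equation}
almost everywhere. By Lemma~\ref{lem:cycle} it suffices to check this
for $U$. If the first four factors are nonzero, then $x_1,x_2,y_2$ lie
in the same $X_k$. If the next two are also nonzero, then these three
points lie in the same part, and so one of the last two factors
vanishes.

Now let $K:=\bd1(V\notin\{0,1\})$. By~\eqref{pattern},
$t(K_{3,3},K)=0$. Two applications of Jensen's inequality give
$t(K_{3,3},K)\ge(\int K)^9$. We may therefore assume that $V$ is binary.

\emph{The components.} Set aside the points of degree $0$, and let
$N(x):=\{y:V(x,y)=1\}$. Call $x$ and $y$ \emph{twins} if $N(x)$ and
$N(y)$ differ by a null set, let $P(x)$ be the twin class of $x$, and
put $C(x):=N(x)\cup P(x)$. From now on we compare sets up to null sets.
The identity
\begin{equation}
\label{twins}
[1-V(x,y)]\,\kappa(x,y)\,[d(x)+d(y)-2\kappa(x,y)]=0
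\end{equation}
holds for $U$ and transfers. It says that almost every nonadjacent pair
of positive codegree is a pair of twins.

For almost every triple $(x,y,u)$ with $V(x,y)=1$ and $u\in C(y)$, we
have $u\in C(x)$. Indeed, if $u\in P(y)$, then $u\in N(x)$, apart from a
null set of triples. If $u\in N(y)\setminus N(x)$, then $\kappa(x,u)>0$
with the same proviso, and so $u\in P(x)$. By symmetry $C(x)=C(y)$ for
almost every adjacent pair. The same is plainly true of twins.

Group the points into classes according to the set $C(x)$. We have just
shown that, for almost every $x$, the class of $x$ contains $C(x)$,
which has positive measure. So almost all points lie in countably many
classes of positive measure, which we call \emph{components}, and $V=0$
between different components. Let $X$ be a component, and let
$C\subseteq X$ be the common value of $C(x)$ on it. The relation
$y\in C(x)$ is symmetric, so $X\times C=C\times X$, and hence $C=X$.

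By symmetry of $V$, it is almost everywhere constant on the square of
any twin class. Thus for almost every $x\in X$,
\begin{equation}
\label{parts}
X\setminus N(x)\ \text{ is either null or equal to }P(x).
\end{equation}

\emph{The equation.} For $x$ in a component $X$, let $\ell:=\mu(X)$ and
$e:=\int_Xd\,d\mu$. By~\eqref{twins}, every bounded function $f$
satisfies
$$
d(x)\int_Xf\,d\mu=
\int\bigl\{d(x)V(x,u)+[1-V(x,u)]\kappa(x,u)\bigr\}f(u)\,\mu(du).
$$
The same formula is valid for $U$. Taking $f=1$ and $f=d$ shows that
$d\ell$ and $de$ are expressions. After multiplication by a power of
$d$, a polynomial relation among $d$, $\ell$, and $e$ therefore
transfers from $U$ to the components of $V$. We use two such relations.

Put $\sigma:=\ell^2/\theta$. The first relation is
$$
(\ell-d-\sigma)(\ell-d-\sqrt2\,\sigma)=0.
$$
Together with~\eqref{parts}, it shows that $V$ is complete multipartite
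on $X$, with some number $q$ of parts of measure $\sigma$ and some
number $r$ of parts of measure $\sqrt2\,\sigma$. Hence
\begin{equation}
\label{counts}
\ell=(q+r\sqrt2)\,\sigma,\qquad \ell^2-e=(q+2r)\,\sigma^2.
\end{equation}
Solving~\eqref{counts} expresses $q\sigma^2$ and $r\sigma^2$ as fixed
polynomials in $\ell$ and $e$. Our second relation is~\eqref{pell}
multiplied by $\sigma^4$. It gives $(q,r)=(q_k,r_k)$ for some $k$, and
$k\ne0$ because $d>0$. By~\eqref{counts}, $\ell=\ell_k$. So $X$ is a
copy of $X_k$.

\emph{The multiplicities.} Suppose that $V$ has $n_k$ copies of $X_k$.
The value $e_k$ of $e$ on $X_k$ satisfies
$\frac12\ell_k^2\le e_k\le\ell_k^2$, because no part has more than half
the measure of $X_k$. Comparing total measures and edge densities gives
$$
\sum_kn_k\ell_k\le\sum_k\ell_k,\qquad \sum_kn_ke_k=\sum_ke_k.
$$
Suppose that $j$ is the first index with $n_j\ne1$. Since $\lambda>5$,
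we have $\sum_{k\ge j}n_k\ell_k\le\frac54\ell_j$, and so $n_j=0$. But
then
$$
\sum_{k\ge j}n_ke_k\le\ell_{j+1}\cdot\tfrac54\ell_j
\le\tfrac14\ell_j^2<e_j,
$$
a contradiction. Thus every $n_k$ is $1$, the points that were set aside
form a null set, and $V$ is weakly isomorphic to $U$.
\end{proof}

The last step used the rapid decay of the measures $\ell_k$. In the
tensor square the same range of measures is shared by quadratically many
blocks, and this leaves room to exchange some blocks for others.

\begin{lemma}
\label{lem:square}
For every $n$ there is a binary graphon $V$ with
$V\equiv_nU\otimes U$ that is not weakly isomorphic to $U\otimes U$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite set of connected graphs with at most $n$
vertices, including the one-vertex graph. For $F\in\mathcal F$ with $v$
vertices, let $\tau_k(F)$ be the contribution of $X_k^v$ to the integral
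$t(F,U)$. The graphon $U\otimes U$ vanishes between distinct blocks
$X_i\times X_j$, and the block $X_i\times X_j$ contributes
$\tau_i(F)\tau_j(F)$ to the density of $F$.

The number $\tau_k(F)$ is a sum of products of $v$ measures of parts, so
it belongs to $\ZZ[\sqrt2]$. Let a bar denote the automorphism of this
ring that sends $\sqrt2$ to $-\sqrt2$. Then $\bar\lambda=\lambda^{-1}$
and $|\bar\theta|<1$, so $|\bar\sigma_k|\le\lambda^{2k}$ and
$$
\bigl|\overline{\tau_k(F)}\bigr|
\le\bigl[(q_k+r_k\sqrt2)\,\lambda^{2k}\bigr]^v\le\lambda^{3kn}.
$$

Let $M$ be a large integer. For a set $R$ of pairs $(i,j)$ with
$1\le i<j\le M$, put
$$
\xi_R(F):=\sum_{(i,j)\in R}\tau_i(F)\tau_j(F),\qquad F\in\mathcal F.
$$
Each such number $\xi=s+s'\sqrt2$ satisfies $0\le\xi\le1$ and
$|\bar\xi|\le M^2\lambda^{6Mn}$. Hence $|s'|\le M^2\lambda^{6Mn}$, and
each $s'$ allows at most two integers $s$. The vector
$(\xi_R(F))_{F\in\mathcal F}$ therefore takes at most
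$(6M^2\lambda^{6Mn})^{|\mathcal F|}$ values. For large $M$ this is less
than the number $2^{\binom M2}$ of sets $R$. So there are distinct sets
$R$ and $R'$ with $\xi_R=\xi_{R'}$. By removing their intersection we
may take them to be disjoint.

Form $V$ from $U\otimes U$ by deleting the blocks indexed by $R$ and
adding a second copy of each block indexed by $R'$, with no edges
between distinct blocks. The one-vertex graph shows that the total
measure is still $1$. The densities of all graphs in $\mathcal F$ are
unchanged. Since density is multiplicative over the components of a
graph, $V\equiv_nU\otimes U$.

Finally we compare degrees. The largest degree in the block
$X_i\times X_j$ is
$$
d_{ij}:=\theta^2\lambda^{-i-j}(1-\lambda^{-i})(1-\lambda^{-j}),
$$
and it is attained on a set of positive measure. The product of the last
two factors lies between $\frac12$ and $1$. So $d_{ij}$ determines first
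$i+j$, then $\lambda^{-i}+\lambda^{-j}$, and hence the pair $i<j$. The
maximum of $d_{ij}$ over $R\cup R'$ is therefore attained at exactly one
pair, and the set of points of this degree has different measures in $V$
and in $U\otimes U$. The moments of the degree are the densities of
stars, and they determine its distribution. Some star thus has different
densities in the two graphons.
\end{proof}

\section{Open problems}
\label{sect:open}

The first step in the proof of Lemma~\ref{lem:pell} applies to any
graphon that satisfies an identity of the type~\eqref{pattern}, that is,
one that omits some bipartite pattern of edges and non-edges. Such a
graphon is binary, and for it the two notions of forcibility agree. The
graphon of Theorem~\ref{thm:sharp} is not binary. This leaves the binary
graphons in which every bipartite pattern occurs.

\begin{open}
Is every binary graphon that is finitely forcible among graphons also
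finitely forcible among kernels?
\end{open}

Call a kernel \emph{connected} if there is no set $Y$ with
$0<\mu(Y)<1$ such that the kernel vanishes almost everywhere between $Y$
and its complement. Both factors in Corollary~\ref{cor:erase} are
connected, whereas the proof of Lemma~\ref{lem:square} depends on having
infinitely many components.

\begin{open}
If two connected graphons are finitely forcible among kernels, must
their tensor product be finitely forcible among kernels?
\end{open}

\end{document}
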